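# A short proof of the Ache–Warren theorem on learning Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ache and Warren proved that the iterated carré du champ of the Gaussian graph Laplacian, evaluated on a local PCA frame, converges almost surely to the Ricci curvature of a sampled submanifold. We give a short, self-contained proof for the same estimator. The key observation is that the kernel Laplacian preserves the algebra of functions that are smooth in the point and smooth and even in the square root of the bandwidth. It can therefore be iterated with no further expansions. The proof also gives a rate and allows a wider range of bandwidths.

## 1. The theorem

Let $\Sigma\subset\mathbb R^N$ be a smooth closed embedded submanifold of dimension $d\ge1$. Let $\xi_1,\xi_2,\dots$ be i.i.d. with the uniform law $\mu$ on $\Sigma$, and put $\mu_n=\frac1n\sum_{j\le n}\delta_{\xi_j}$. We write $\mu F=\int F\,d\mu$. The norm $\|\cdot\|$ is the supremum norm for functions on $\Sigma$ and the operator norm for matrices.

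### The estimator

For a bandwidth $t=h^2>0$, put $k_x(y)=e^{-|x-y|^2/(2h^2)}$ and

$$
Lf(x)=\frac2{h^2}\left(\frac{\mu(k_xf)}{\mu k_x}-f(x)\right),\qquad
\hat Lf(x)=\frac2{h^2}\left(\frac{\mu_n(k_xf)}{\mu_n k_x}-f(x)\right).
$$

The carré du champ of an operator $A$ and its iterate [BE] are

$$
\Gamma^A(f,g)=\tfrac12\big(A(fg)-fAg-gAf\big),
$$

$$
\Gamma_2^A(f,g)=\tfrac12\big(A\Gamma^A(f,g)-\Gamma^A(Af,g)-\Gamma^A(f,Ag)\big).
$$

We write $\Gamma,\Gamma_2$ when $A=L$, and $\hat\Gamma,\hat\Gamma_2$ when $A=\hat L$.

A *local PCA frame* at $x\in\Sigma$ consists of orthonormal eigenvectors $\zeta_1,\dots,\zeta_d$ for the $d$ largest eigenvalues of

$$
\sum_{j\le n}W(\xi_j)(\xi_j-x)(\xi_j-x)^T .
$$

We treat two choices of the weight $W$.

* **Cutoff weights**, as in [AW1, SW]. Here $W(y)=\Phi(|y-x|/r_n)$ on the Euclidean or geodesic ball of radius $r_n$ about $x$, and $W=0$ outside it. The function $\Phi:[0,1]\to[0,\infty)$ is continuous and not identically zero. The radii satisfy $r_n\to0$ and $nr_n^d/\log n\to\infty$.
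* **Gaussian weights**, $W=k_x$.

The first choice includes Singer and Wu's radius $r_n=n^{-1/(d+2)}$. (In quoting their result, [AW1, §5] prints $n^{-6/(d+2)}$. This is a misprint, since a ball of that radius contains no sample point with probability tending to one.)

Let $\ell_v(z)=\langle v,z\rangle$. The Ache–Warren estimator and the components of a vector $\eta$ are

$$
\hat R_{ij}=\hat\Gamma_2(\ell_{\zeta_i},\ell_{\zeta_j})(x),\qquad \eta^i=\langle\eta,\zeta_i\rangle .
$$

### Previous results

The main theorem of [AW1] takes cutoff weights and $t_n=n^{-1/(3d+3+\sigma)}$ with $\sigma>0$. It states that $\hat R_{ij}\eta^i\eta^j\to\operatorname{Ric}_x(\eta,\eta)$ almost surely, for $x\in\Sigma$ and $\eta\in T_x\Sigma$. Its proof, the only one I know for this estimator, has three parts.

1. The bias bound $\|\Gamma_2(f,f)-\Gamma_2^\Delta(f,f)\|=O(t^{1/2})$, where $\Delta$ is the Laplace–Beltrami operator. This is the subject of a separate paper [AW2], which proves it for $f\in C^4$ by Taylor expansions with remainder estimates.
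2. Uniform laws of large numbers for seven classes of functions, with covering numbers controlled by the reach of $\Sigma$ [AW1, §4].
3. The local PCA theorem of Singer and Wu [SW, Theorem B.1].

Other curvature estimators have been analysed since. Aamari and Levrard [AL] obtain nearly minimax rates for the second fundamental form by local polynomial fitting. Lê [L] estimates it from kernel moments. García Trillos and Weber [GW] treat Ollivier's curvature. These results do not concern $\hat\Gamma_2$. Jones [J] estimates tangent spaces and curvature from $\hat\Gamma$, and leaves the convergence of his iterated expressions open.

### What is proved here

**Theorem 1.** *Let $t_n>0$ satisfy*

$$
\varepsilon_n:=t_n+\sqrt{\frac{\log n}{n\,t_n^{d/2+2}}}\longrightarrow0 .
$$

**(a)** *For each $f,g\in C^\infty(\Sigma)$, almost surely $\|\hat\Gamma_2(f,g)-\Gamma_2^\Delta(f,g)\|=O(\varepsilon_n)$.*

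**(b)** *With cutoff weights, for each $x\in\Sigma$, almost surely*

$$
\hat R_{ij}\eta^i\eta^j\longrightarrow\operatorname{Ric}_x(\eta,\eta)\qquad\text{for all }\eta\in T_x\Sigma .
$$

**(c)** *With Gaussian weights, almost surely*

$$
\sup_{x\in\Sigma}\ \sup_{\eta\in T_x\Sigma,\ |\eta|\le1}\big|\hat R_{ij}\eta^i\eta^j-\operatorname{Ric}_x(\eta,\eta)\big|=O(\varepsilon_n).
$$

The hypothesis holds for $t_n=n^{-1/\beta}$ whenever $\beta>d/2+2$. Thus (b) contains the Ache–Warren theorem, which requires $\beta>3d+3$.

The main contribution is the proof. Lemma 2 replaces the use of [AW2]. One application of Bernstein's inequality on a net of $\Sigma$ replaces the seven function classes. The PCA step is proved in a few lines. The wider bandwidth range and the rate come with no extra work. Section 5, which Theorem 1 does not need, deduces the non-uniform version that [AW1] states without proof.

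Several ingredients are borrowed. Treating $\sqrt t$ as a smooth variable is familiar from the heat calculus [M, Ch. 7]. The limit $Lf\to\Delta f$ is classical [BN, CL], as is concentration for a single application of $\hat L$ [GK, HAL]; we reprove both. The splitting (8) below is from [AW1], and the use of $\hat\Gamma$ as a PCA matrix appears in [J].

### Facts used without proof

* **Bochner's formula.** We have $\Gamma^\Delta(f,g)=\langle\nabla f,\nabla g\rangle$ and $\Gamma_2^\Delta(f,f)=|\nabla^2f|^2+\operatorname{Ric}(\nabla f,\nabla f)$.
* **Bernstein's inequality** [BLM, Ch. 2]. If $|F|\le b$ and $\mu(F^2)\le V$, then for $s>0$,
$$\Pr\big(|\mu_nF-\mu F|\ge s\big)\le2\exp\big(-ns^2/(2V+2bs)\big).$$
* **Weyl's inequality.** The $i$-th largest eigenvalues of two symmetric matrices $S,S'$ differ by at most $\|S-S'\|$.

## 2. Smoothness in the bandwidth

**Graph coordinates.** Fix $p\in\Sigma$. After a rigid motion, $p=0$ and a neighbourhood of $p$ in $\Sigma$ is a graph

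$$
\phi(a)=(a,G(a)),\quad |a|<r,\qquad G(0)=0,\quad DG(0)=0 .
$$

Shrinking $r$, we may take $G\in C_c^\infty(\mathbb R^d,\mathbb R^{N-d})$. The metric is $I+DG^TDG=I+O(|a|^2)$. Hence the volume density is $J(a)=1+O(|a|^2)$, and the Christoffel symbols vanish at $p$. In particular,

$$
\nabla^2f(p)=D^2(f\circ\phi)(0). \tag{1}
$$

**The algebra.** Let $\mathcal A$ be the algebra of smooth functions $u(x,h)$ on $\Sigma\times\mathbb R$ that are even in $h$. It contains $C^\infty(\Sigma)$ as the functions independent of $h$. Write $u_h=u(\cdot,h)$. By compactness and evenness, each $u\in\mathcal A$ satisfies

$$
\|u_h-u_0\|\le Ch^2,\qquad |u_h(x)-u_h(y)|\le C|x-y|\qquad(|h|\le1). \tag{2}
$$

For $h\ne0$ define

$$
Ku(x,h)=(2\pi h^2)^{-d/2}\int_\Sigma k_x\,u_h\,d\mathrm{vol},\qquad Lu=\frac2{h^2}\Big(\frac{Ku}{K1}-u\Big).
$$

Thus $(Lu)_h$ is the operator $L$ of Section 1 applied to $u_h$.

**Lemma 2.** *If $u\in\mathcal A$, then $Ku$ and $Lu$ extend to elements of $\mathcal A$, with $(Ku)_0=u_0$ and $(Lu)_0=\Delta u_0$.*

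*Proof.* Evenness, and smoothness for $h\neq0$, are clear. We work near a point $(p,0)$, in graph coordinates at $p$.

*The function $Ku$.* Let $\chi$ be a smooth cutoff, compactly supported in the chart and equal to $1$ near $p$. For $x$ near $p$, the support of $1-\chi$ stays a positive distance from $x$. So $K((1-\chi)u)$ and all its derivatives are $O(e^{-c/h^2})$ for some $c>0$, and this term extends smoothly by zero to $h=0$.

Put $U_h=(\chi u_h)\circ\phi$, extended by zero to $\mathbb R^d$. Substituting $x=\phi(a)$ and $y=\phi(a+hZ)$ gives

$$
K(\chi u)(\phi(a),h)=\mathbb E\Big[e^{-|Q|^2/2}\,J(a+hZ)\,U_h(a+hZ)\Big], \tag{3}
$$

where $Z$ is a standard Gaussian vector in $\mathbb R^d$ and

$$
Q=\frac{G(a+hZ)-G(a)}h=\int_0^1DG(a+shZ)\,Z\,ds .
$$

The integrand in (3) is smooth in $(a,h)$, including at $h=0$. For $|h|\le1$, each of its derivatives is bounded by a polynomial in $|Z|$. Differentiating under the expectation shows that $Ku$ extends smoothly.

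At $a=0$ we have $|Q|\le C|h||Z|^2$, and therefore

$$
e^{-|Q|^2/2}J(hZ)=1+O\big(h^2(|Z|^2+|Z|^4)\big). \tag{4}
$$

In particular $Ku(p,0)=u(p,0)$. Since $p$ was arbitrary, $Ku\in\mathcal A$ and $(Ku)_0=u_0$.

*The function $Lu$.* It follows that $K1>0$ everywhere, and that $v=Ku/K1-u$ lies in $\mathcal A$ and vanishes at $h=0$. By evenness, $\partial_hv$ also vanishes there. Taylor's formula gives

$$
Lu(x,h)=\frac{2v(x,h)}{h^2}=2\int_0^1(1-s)\,(\partial_h^2v)(x,sh)\,ds ,
$$

so $Lu\in\mathcal A$.

To compute $Lu(p,0)$, subtract $u(p,h)$ from $u$. This changes neither $Lu$ nor $\Delta u_0$, and it makes $U_h(0)=0$. Then $U_h(hZ)=O(|hZ|)$, so (3), (4) and Taylor's formula give

$$
Ku(p,h)=\mathbb E\,U_h(hZ)+O(|h|^3)=\tfrac12h^2\operatorname{tr}D^2U_h(0)+O(|h|^3).
$$

By (1), the trace equals $\Delta u_h(p)$. Multiply by $2/(h^2K1)$ and let $h\to0$. ∎

This settles the bias. For $f,g\in C^\infty(\Sigma)$, the functions $Lf$, $\Gamma(f,g)$ and $\Gamma_2(f,g)$ are built from $f$ and $g$ by linear combinations, products and $L$. So they all lie in $\mathcal A$. Restriction to $h=0$ respects linear combinations and products, and it turns $L$ into $\Delta$. Hence (2) gives

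$$
\|\Gamma(f,g)-\langle\nabla f,\nabla g\rangle\|=O(h^2),\qquad
\|\Gamma_2(f,g)-\Gamma_2^\Delta(f,g)\|=O(h^2). \tag{5}
$$

## 3. The sampling error of one step

From now on $h=\sqrt{t_n}$, elements of $\mathcal A$ are evaluated at this $h$, and

$$
\delta=\sqrt{\frac{\log n}{nh^d}} .
$$

Thus $\varepsilon_n=h^2+\delta/h^2$, and both $h$ and $\delta$ tend to $0$.

**Lemma 3.** *For $u,v\in\mathcal A$, almost surely*

$$
\|(\hat L-L)u\|=O(\delta/h),\qquad\|(\hat\Gamma-\Gamma)(u,v)\|=O(\delta).
$$

*Proof.* Put $D_xu(y)=(u_h(y)-u_h(x))/h$. Expanding the definitions gives

$$
\frac h2Lu(x)=\frac{\mu(k_x\,D_xu)}{\mu k_x},\qquad
\Gamma(u,v)(x)=\frac{\mu(k_x\,D_xu\,D_xv)}{\mu k_x}. \tag{6}
$$

The same formulas hold for $\hat L$ and $\hat\Gamma$, with $\mu_n$ in place of $\mu$. By Lemma 2, both ratios in (6) are bounded and $\mu k_x\asymp h^d$, uniformly in $x$. In view of the identity

$$
\frac{\hat a}{\hat b}-\frac ab=\frac{(\hat a-a)-(a/b)(\hat b-b)}{\hat b},
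$$

it suffices to show that

$$
\sup_{x\in\Sigma}|\mu_nF_x-\mu F_x|=O(\delta h^d)\quad\text{almost surely} \tag{7}
$$

when $F_x$ is $k_x$, $\;k_xD_xu$, or $k_xD_xu\,D_xv$.

By (2), $|D_xu(y)|\le C|x-y|/h$, and likewise for $v$. Since $s^me^{-s^2/2}$ is bounded for each $m\ge 0$, we get $F_x^2\le Ck_x$. Hence $|F_x|\le C_1$ and $\mu(F_x^2)\le C_1h^d$ for some constant $C_1$. For any fixed $M>0$, Bernstein's inequality gives

$$
\Pr\big(|\mu_nF_x-\mu F_x|\ge M\delta h^d\big)\le2n^{-M^2/(4C_1)}
$$

as soon as $M\delta\le1$.

The bounded set $\Sigma\subset\mathbb R^N$ has an $n^{-5}$-net of $O(n^{5N})$ points. Take $M^2>4C_1(5N+1)$. A union bound and the Borel–Cantelli lemma give (7) on the net.

Finally, $x\mapsto F_x(y)$ is $Ch^{-3}$-Lipschitz, uniformly in $y$. For large $n$, each of $h$, $h^d$ and $\delta$ is at least $1/n$. So moving $x$ to the nearest net point changes $F_x$ by at most $Ch^{-3}n^{-5}\le C\delta h^d$. This proves (7). ∎

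## 4. Proof of Theorem 1

### The iterated carré du champ

By polarization, it suffices to prove (a) for $f=g$. Write

$$
\begin{aligned}
\hat\Gamma_2(f,f)-\Gamma_2(f,f)={}&\tfrac12(\hat L-L)\,\Gamma(f,f)-(\hat\Gamma-\Gamma)(f,Lf)\\
&+\tfrac12\hat L\big[(\hat\Gamma-\Gamma)(f,f)\big]-\hat\Gamma\big(f,(\hat L-L)f\big).
\end{aligned}\tag{8}
$$

Since $\Gamma(f,f)$ and $Lf$ lie in $\mathcal A$, Lemma 3 bounds the first two terms by $O(\delta/h)$ and $O(\delta)$.

For the last two terms, note that the sample versions of (6) are averages with respect to a probability measure. So every bounded function $w$, even one that depends on the sample, satisfies

$$
\|\hat Lw\|\le\frac4{h^2}\|w\|,\qquad
\|\hat\Gamma(f,w)\|\le\frac2h\,\|\hat\Gamma(f,f)\|^{1/2}\,\|w\| .
$$

The second bound is the Cauchy–Schwarz inequality. By (5) and Lemma 3, $\|\hat\Gamma(f,f)\|=O(1)$. Lemma 3 now bounds each of the last two terms of (8) by $O(\delta/h^2)$. Together with (5), this proves (a).

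### From $\Gamma_2$ to Ricci curvature

Let $z^1,\dots,z^N$ be the coordinate functions of $\mathbb R^N$, and define the $N\times N$ matrices

$$
\hat B=\big(\hat\Gamma_2(z^a,z^b)(x)\big)_{a,b},\qquad B=\big(\Gamma_2^\Delta(z^a,z^b)(x)\big)_{a,b}.
$$

The matrix $B$ is bounded on $\Sigma$. By (a), almost surely $\|\hat B-B\|=O(\varepsilon_n)$ uniformly in $x$.

Let $\Pi$ and $\hat\Pi$ be the orthogonal projections onto $T_x\Sigma$ and onto the span of the PCA frame. By bilinearity,

$$
\hat R_{ij}\eta^i\eta^j=\langle\hat B\,\hat\Pi\eta,\hat\Pi\eta\rangle .
$$

If $\eta\in T_x\Sigma$, then $\ell_\eta$ is a linear function of the graph coordinates at $x$. Its gradient at $x$ is $\eta$, and its Hessian there vanishes by (1). Bochner's formula gives $\langle B\eta,\eta\rangle=\operatorname{Ric}_x(\eta,\eta)$. Hence, for tangent $\eta$ with $|\eta|\le1$,

$$
\big|\hat R_{ij}\eta^i\eta^j-\operatorname{Ric}_x(\eta,\eta)\big|\le\|\hat B-B\|+2\|B\|\,\|\hat\Pi-\Pi\| . \tag{9}
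$$

### Local PCA

Let $S$ be any positive multiple of the PCA matrix. By Weyl's inequality, its ordered eigenvalues are within $\|S-\Pi\|$ of those of $\Pi$, namely $1,\dots,1,0,\dots,0$. This says that $\|S-\hat\Pi\|\le\|S-\Pi\|$. Therefore

$$
\|\hat\Pi-\Pi\|\le2\|S-\Pi\| . \tag{10}
$$

*Gaussian weights.* By the sample version of (6), we may take $S=\big(\hat\Gamma(z^a,z^b)(x)\big)_{a,b}$. Also $\Pi=\big(\langle\nabla z^a,\nabla z^b\rangle(x)\big)_{a,b}$. So (5) and Lemma 3 give $\|S-\Pi\|=O(h^2+\delta)$ almost surely, uniformly in $x$. Now (9) and (10) prove (c).

*Cutoff weights.* Fix $x$ and put $F(y)=r_n^{-2}W(y)(y-x)(y-x)^T$. For large $n$, the support of $F$ lies in the graph chart at $x$. Substitute $y=\phi(r_nv)$ with $|v|\le1$. Then $(y-x)/r_n\to(v,0)$, and the geodesic distance from $x$ to $y$ divided by $r_n$ tends to $|v|$. Dominated convergence and rotational symmetry give

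$$
r_n^{-d}\mu F\longrightarrow\frac1{\mathrm{vol}(\Sigma)}\int_{|v|<1}\Phi(|v|)\,(v,0)(v,0)^T\,dv=c\,\Pi,\qquad c>0 .
$$

The entries of $F$ are bounded and have second moments $O(r_n^d)$. Fix $s>0$. By Bernstein's inequality, each entry of $r_n^{-d}(\mu_nF-\mu F)$ exceeds $s$ in absolute value with probability at most $2e^{-c_snr_n^d}$, where $c_s>0$. These probabilities are summable because $nr_n^d/\log n\to\infty$. Hence $S=c^{-1}r_n^{-d}\mu_nF\to\Pi$ almost surely, and (9) and (10) prove (b). ∎

## 5. Supplement: non-uniform samples

Now let the sampling law be $\mu=e^{-\rho}d\mathrm{vol}$ with $\rho$ smooth, and fix $\alpha\in[0,1]$. Following [CL, AW1], define $L^\alpha$ and $\hat L^\alpha$ as in Section 1, with $k_x(y)$ replaced by $k_x(y)(\mu k_y)^{-\alpha}$ and $k_x(y)(\mu_nk_y)^{-\alpha}$ respectively. Ache and Warren state convergence in this setting for $t_n=n^{-1/(4d+4+\sigma)}$, and omit the proof because of its length.

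**Theorem 4.** *Put $V=2(1-\alpha)\rho$. Theorem 1 holds for $\hat L^\alpha$, with $\Delta$ replaced by $\Delta_V=\Delta-\langle\nabla V,\nabla\,\cdot\,\rangle$ and $\operatorname{Ric}$ replaced by $\operatorname{Ric}+\nabla^2V$.*

*Proof.* We check the two lemmas. Keep the operators $K$ and $L$ of Section 2, which are defined by the volume measure. Put $q=K(e^{-\rho})$ and $\omega=q^{-\alpha}e^{-\rho}$. These are positive elements of $\mathcal A$, and $\omega_0=e^{-V/2}$. For $u\in\mathcal A$,

$$
L^\alpha u=\frac2{h^2}\Big(\frac{K(\omega u)}{K\omega}-u\Big)=\frac{K1}{K\omega}\big(L(\omega u)-uL\omega\big).
$$

By Lemma 2 this lies in $\mathcal A$, and its value at $h=0$ is

$$
\omega_0^{-1}\big(\Delta(\omega_0u_0)-u_0\Delta\omega_0\big)=\Delta_Vu_0 .
$$

So Lemma 2 and (5) carry over.

The only property of $\mu$ used to prove (7) was $\mu k_x=O(h^d)$. That proof also applies when $F_x$ is multiplied by a deterministic, uniformly bounded function of $y$. Hence (7) holds for both $F_x$ and $q^{-\alpha}F_x$. In particular, $\hat q(y)=(2\pi h^2)^{-d/2}\mu_nk_y$ satisfies $\|\hat q-q\|=O(\delta)$, and so $\|\hat q^{-\alpha}-q^{-\alpha}\|=O(\delta)$.

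Next, $|F_x|\le Ck_x^{1/2}$, and $k_x^{1/2}$ is the kernel with $h$ replaced by $\sqrt2h$. Applying (7) to this kernel gives $\sup_x\mu_n|F_x|=O(h^d)$. Combining these bounds,

$$
\sup_x\big|\mu_n(\hat q^{-\alpha}F_x)-\mu(q^{-\alpha}F_x)\big|=O(\delta h^d)\quad\text{almost surely}.
$$

The ratio argument in Lemma 3 now proves that lemma for $\hat L^\alpha$ and $L^\alpha$.

Section 4 then applies with the weighted Bochner formula [BE]:

$$
\Gamma^{\Delta_V}(f,g)=\langle\nabla f,\nabla g\rangle,\qquad
\Gamma_2^{\Delta_V}(f,f)=|\nabla^2f|^2+(\operatorname{Ric}+\nabla^2V)(\nabla f,\nabla f).
$$

For Gaussian PCA weights, use the estimates above with $\alpha=0$. For cutoff weights, replace $1/\mathrm{vol}(\Sigma)$ by $e^{-\rho(x)}$. ∎
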